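\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The curl operator and a local Faber--Krahn inequality]
{The third eigenvalue of the curl operator and a local Faber--Krahn inequality for the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine all positive eigenvalues of the curl operator for which the ball is a local minimizer at fixed volume.
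We continue the lowest eigenfields of the ball to its exterior as gradient fields and obtain an exact identity comparing the ball with an arbitrary measurable set.
From it we deduce that, on every set close in measure to a ball of the same volume, the third eigenvalue exceeds that of the ball by at least a constant times the square of the asymmetry.
The exponent is optimal, and nothing is assumed about the regularity or the topology of the set.
We finally show that the ball is not a local minimizer for any other index.
\end{abstract}
\maketitle

\section{Introduction}

The Faber--Krahn problem for the curl operator was posed by J. Cantarella, D. DeTurck, H. Gluck and M. Teytel (\cite{CDGT1}).
They asked which domain of given volume in $\R^3$ carries the divergence free field with the largest ratio of helicity to energy.
This ratio is the reciprocal of the first positive eigenvalue of curl under the Amp\`erian boundary condition.
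A. Enciso and D. Peralta-Salas (\cite{EP}) studied the same question under the flux-free boundary condition of Z. Yoshida and Y. Giga (\cite{YG}).

Optimal domains are known to exist in compact classes, such as convex domains (\cite{EGP}) or domains with a uniform ball condition (\cite{Ge}).
Without such a constraint the known results are obstructions.
A smooth optimal domain for the first eigenvalue must be bounded by tori (\cite{CDGT1}, \cite{EP}, \cite{GK}), which excludes the ball.
Peralta-Salas and J. Wan (\cite{PW}) recently proved that no smooth axisymmetric domain is even locally optimal for the first flux-free eigenvalue.
As far as we know, no domain has been shown to be locally optimal at fixed volume for any eigenvalue of curl.

In this paper we show that such a domain exists, and we decide exactly when the ball is one.
Let $\lambda_1(E)\le\lambda_2(E)\le\cdots$ be the positive Amp\`erian eigenvalues, which are defined for every measurable set $E$ of finite measure (Definition \ref{D:eig}).
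Let $\Ba$ be the unit ball and put $\As(E)=\inf_{y}|E\triangle(\Ba+y)|$.
We prove that there are $\epsilon,c>0$ such that
\begin{equation}\label{E:main}
\lambda_3(E)\ \ge\ \lambda_3(\Ba)+c\,\As(E)^2\qquad\text{whenever}\quad |E|=|\Ba|,\quad \As(E)<\epsilon
\end{equation}
(Theorem \ref{T:main}).
The set $E$ may be unbounded and may have any number of handles, cavities and components.
The exponent $2$ cannot be lowered (Lemma \ref{L:top}).
We also prove that for each $k\ne3$ the ball is not a local minimizer of $\lambda_k$ (Theorem \ref{T:class}).
Both results hold for the flux-free eigenvalues of smooth domains as well.
Our results are local. We do not decide whether the ball minimizes $\lambda_3$ globally, and we do not settle the existence problem for $\lambda_1$.

The proof uses the fact that the boundary value of an eigenfield of the ball is an exact $1$-form.
The eigenfield therefore continues to the exterior as a gradient.
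For a suitable continuation, the sum of the squared lengths of the three lowest eigenfields is a strictly decreasing $C^1$ function of the radius on all of $\R^3$ (Lemma \ref{L:rho}).
The continued fields give an exact comparison between $\Ba$ and $E$ (Lemma \ref{L:identity}), which involves no diffeomorphism between the two sets.
The only indefinite term in the comparison is a helicity, and this term is compact at the relevant scale.

The plan of the paper is the following.
In Section 2 we define the eigenvalues and prove the comparison identity.
In Section 3 we pass to the limit in this identity and compute the resulting quadratic form on spherical harmonics.
In Section 4 we prove (\ref{E:main}), and in Section 5 we treat the remaining indices.

We mention some related works.
For the Dirichlet Laplacian in the plane, S. A. Wolf and J. B. Keller (\cite{WK}) found that the disc is a local minimizer of the third eigenvalue under smooth perturbations, and A. Berger (\cite{Be}) showed that this happens only for the indices $1$ and $3$.
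Theorem \ref{T:class} is the counterpart of their results for curl.
Peralta-Salas and Wan (\cite{PW}) derived the second variation of a simple curl eigenvalue under smooth deformations.
The form in Lemma \ref{L:value} is their expression summed over an eigenspace, but we need it for non-smooth competitors and derive it independently.
Minimality in measure is often deduced from a second variation by means of a regularity theory for penalized minimizers (\cite{AFM}, \cite{BDV}).
We know of no such theory for curl.
Instead we reduce a thin symmetric difference to a function on the sphere, a device used by M. Christ (\cite{Ch}) and by R. Frank and E. Lieb (\cite{FL}) for rearrangement inequalities.

\section{The curl eigenvalues of a measurable set and a comparison identity}

We write $x=r\omega$ with $r=|x|$ and $\omega\in S=\partial\Ba$.
We denote by $\sigma$ the surface measure of $S$, by $\nabla_S$ and $\Div_S$ its gradient and divergence, and by $\Ha_\ell$ the space of spherical harmonics of degree $\ell$.
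All functions are real, $\|\cdot\|$ and $\langle\ ,\ \rangle$ refer to $L^2$, and $C$ denotes constants which may change from line to line.

\subsection{The Biot--Savart operator and the eigenvalues}
The Biot--Savart operator and the helicity form are given by
\begin{equation}\label{E:BS}
\K V(x)=\frac1{4\pi}\int \frac{V(y)\times(x-y)}{|x-y|^3}\,dy,\qquad
H(V,V')=\int\K V\cdot V'\,dx .
\end{equation}
The form $H$ is symmetric, and we write $H(V)=H(V,V)$.
The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{E:HLS}
|H(V,V')|\le C\|V\|_{L^{3/2}}\|V'\|_{L^{3/2}} .
\end{equation}
We also apply $\K$ to finite vector measures $\mu$ whose total variation has finite Coulomb energy.
Since $\K\mu$ is the curl of the Newtonian potential of $\mu$, we have
\begin{equation}\label{E:Coulomb}
\|\K\mu\|^2\le\frac1{4\pi}\iint\frac{d\mu(x)\cdot d\mu(y)}{|x-y|},\qquad\text{and}\qquad \curl\K\mu=\mu\quad\text{if}\quad\Div\mu=0 .
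\end{equation}

\begin{definition}\label{D:eig}
Let $E\subset\R^3$ be a measurable set of finite measure.
We denote by $\V(E)$ the space of all $V\in L^2(\R^3;\R^3)$ which vanish almost everywhere outside $E$ and satisfy $\Div V=0$ in $\R^3$.
We define $\lambda_k(E)\in(0,\infty]$ to be the infimum of those $\nu>0$ for which $\|V\|^2\le\nu H(V)$ holds on some $k$-dimensional subspace of $\V(E)$.
\end{definition}

These numbers are invariant under translations and satisfy $\lambda_k(tE)=t^{-1}\lambda_k(E)$ for $t>0$.
If $\Omega$ is a smooth bounded domain, $\V(\Omega)$ consists of the divergence free fields tangent to $\partial\Omega$, and $H$ is represented on $\V(\Omega)$ by a compact self-adjoint operator.
Its inverse is the Amp\`erian curl operator, whose positive eigenvalues are the $\lambda_k(\Omega)$ (\cite{CDGT1}, \cite{PW}).
The positive flux-free eigenvalues $\lambda_k^{0}(\Omega)$ are obtained in the same way from the fields in $\V(\Omega)$ which are orthogonal to the harmonic ones (\cite{YG}). Hence
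\begin{equation}\label{E:ff}
\lambda_k^{0}(\Omega)\ge\lambda_k(\Omega),\qquad\text{with equality if}\quad H^1(\Omega;\R)=0 .
\end{equation}

\begin{definition}
The ball is called a local minimizer of $\lambda_k$ if there is $\epsilon>0$ such that $\lambda_k(E)\ge\lambda_k(\Ba)$ for all measurable sets $E$ with $|E|=|\Ba|$ and $\As(E)<\epsilon$.
\end{definition}

\begin{lemma}\label{L:weak}
Suppose that $|E_n\setminus\Ba|\to0$ and that $V_n,V_n'\in L^2(\R^3;\R^3)$ vanish outside $E_n$ and converge weakly to $V,V'$.
Then $V$ and $V'$ vanish outside $\Ba$, and $H(V_n,V_n')\to H(V,V')$.
\end{lemma}

\begin{proof}
By H\"older's inequality the $L^{3/2}$-norm of $V_n$ outside $\Ba$ is at most $|E_n\setminus\Ba|^{1/6}\|V_n\|$, which tends to zero, and the same is true of $V_n'$.
This proves the first claim and, by (\ref{E:HLS}), allows us to restrict both fields to $\Ba$.
The second claim follows because $\K$ is compact on $L^2(\Ba;\R^3)$.
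\end{proof}

\subsection{The eigenfields of the ball and of spherical shells}
Let $\lambda>0$, $\ell\ge1$, $Y\in\Ha_\ell$, and let $F(r)$ be a solution of
\begin{equation}\label{E:ODE}
-F''+\frac{\ell(\ell+1)}{r^2}F=\lambda^2F .
\end{equation}
The Chandrasekhar--Kendall field (\cite{CK})
\begin{equation}\label{E:CK}
Z[F,Y]=\frac{\ell(\ell+1)F}{r^2}\,Y\omega+\frac{F'}{r}\,\nabla_SY+\frac{\lambda F}{r}\,\nabla_SY\times\omega
\end{equation}
is equal to $(\curl+\lambda)\curl(FY\omega)$ and satisfies $\curl Z=\lambda Z$.
It is smooth on $\R^3$ when $F=r\,j_\ell(\lambda r)$, where $j_\ell$ is the spherical Bessel function.
We use the following result of \cite{CDGT2}.

\begin{theorem}\label{T:spectrum}
Let $\Ba_0=\Ba$ and $\Ba_a=\{a<r<1\}$ for $0<a<1$.
Let $\nu_{\ell,m}(a)$ be the $m$-th positive number $\lambda$ for which (\ref{E:ODE}) has a non-zero solution with $F(a)=F(1)=0$.
Then the sequence $\lambda_k(\Ba_a)$ consists of the numbers $\nu_{\ell,m}(a)$ with $\ell,m\ge1$, each repeated $2\ell+1$ times.
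The corresponding eigenfields are $Z[F,Y]$, $Y\in\Ha_\ell$.
\end{theorem}

The numbers $\nu_{\ell,m}(0)$ are the positive zeros of $j_\ell$, and they increase strictly with $\ell$ and $m$.
The zeros of $j_1$ are the roots of $\tan\lambda=\lambda$.
The first one is $\lambda_*=4.4934\ldots$ and all the others exceed $2\pi$. In particular
\begin{equation}\label{E:first}
\lambda_1(\Ba)=\lambda_2(\Ba)=\lambda_3(\Ba)=\lambda_*<\lambda_4(\Ba),\qquad 20<\lambda_*^2<21 .
\end{equation}

\begin{lemma}\label{L:Bessel}
Let $\lambda$ be a positive zero of $j_1$. Then $j_p(\lambda)\ne0$ for all $p\ge2$, so that $\lambda$ is an eigenvalue of $\Ba$ of multiplicity exactly three.
The numbers $D_p=1+\lambda j_p'(\lambda)/j_p(\lambda)$ satisfy
\begin{equation}\label{E:D}
D_2=-2,\qquad D_3=\frac{\lambda^2}{5}-3,\qquad D_4=\frac{5\lambda^2}{35-\lambda^2}-4 .
\end{equation}
If $\lambda=\lambda_*$, then $D_p>0$ for all $p\ge3$.
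\end{lemma}

\begin{proof}
We evaluate all Bessel functions at $\lambda$.
The recurrence $j_{p+1}=(2p+1)\lambda^{-1}j_p-j_{p-1}$ gives $j_2=-j_0\ne0$ and $j_p=R_p(1/\lambda)\,j_2$, where $R_p$ is a polynomial of degree $p-2$ with integer coefficients.
Since $e^{2i\lambda}=(1+i\lambda)/(1-i\lambda)$, Lindemann's theorem shows that $\lambda$ is transcendental. Hence $j_p\ne0$.
The values (\ref{E:D}) follow from $D_p=\lambda j_{p-1}/j_p-p$ together with $j_3=5\lambda^{-1}j_2$ and $j_4=(35\lambda^{-2}-1)j_2$.

Let $\lambda=\lambda_*$. Then $D_3,D_4>0$ by (\ref{E:first}).
For $p\ge5$ the function $F=r\,j_p(\lambda r)$ satisfies $F''=(p(p+1)r^{-2}-\lambda^2)F$, where the coefficient is positive on $(0,1]$.
As $F$ and $F'$ are positive for small $r>0$, they stay positive on $(0,1]$. Thus $D_p=F'(1)/F(1)>0$.
\end{proof}

\subsection{The continuation of the eigenfields of degree one}
Until the end of Section 3, $\lambda$ is an arbitrary positive zero of $j_1$.
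Let $F$ be the multiple of $r\,j_1(\lambda r)$ with $F'(1)=1$.
For $e\in\R^3$ we put
\begin{equation}\label{E:A}
u_e=Z[F,e\cdot\omega],\qquad U_e=e-(e\cdot\omega)\omega,\qquad
A_e=\begin{cases}u_e&\text{for } r\le1,\\ \nabla(e\cdot x/r)=r^{-1}U_e&\text{for } r\ge1.\end{cases}
\end{equation}
A subscript $i$ will stand for the $i$-th standard basis vector.
Since $F(1)=0$, we have $u_e=U_e$ on $S$.
Hence $A_e$ is bounded and Lipschitz continuous on $\R^3$, and
\begin{equation}\label{E:curlA}
\curl A_e=\lambda\,\one_\Ba u_e .
\end{equation}

\begin{lemma}\label{L:rho}
The function $\rho=\sum_{i=1}^3|A_i|^2$ is radial, strictly decreasing in $r$, and of class $C^1$ on $\R^3$ with bounded gradient.
It tends to zero at infinity, and $\rho(1)=2$, $\rho'(1)=-4$.
\end{lemma}

\begin{proof}
Since $\sum|U_i|^2=2$, we have $\rho=2r^{-2}$ for $r\ge1$.
In $\overline\Ba$ the function $\rho$ is smooth.
The three terms of (\ref{E:CK}) are mutually orthogonal, and with (\ref{E:ODE}) we obtain for $0<r\le1$
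$$
\rho=\frac{4F^2}{r^4}+\frac{2(F')^2+2\lambda^2F^2}{r^2},\qquad
\rho'=-\frac4{r^3}\left\{\Big(F'-\frac{2F}{r}\Big)^2+\lambda^2F^2\right\} .
$$
The derivative is negative because $F$ and $F'$ have no common positive zero.
At $r=1$ the interior and the exterior expressions both give $\rho=2$ and $\rho'=-4$.
\end{proof}

We put $d(x)=\min\{1,|r-1|\}$. Lemma \ref{L:rho} shows that for $f=\one_E-\one_\Ba$,
\begin{equation}\label{E:sign}
f\,(2-\rho)=|f|\,|\rho-2|,\qquad C^{-1}d\le|\rho-2|\le C\,d .
\end{equation}
For a set $E$ with $|E|=|\Ba|$ we define
\begin{equation}\label{E:deficit}
\De(E)=\int_\Ba\rho\,dx-\max_{y\in\R^3}\int_E\rho(x-y)\,dx=\min_{y\in\R^3}\int_{(E-y)\triangle\Ba}|\rho-2|\,dx .
\end{equation}
The maximum is attained, since the integral is a positive $C^1$ function of $y$ which tends to zero at infinity.
For $0<\eta\le1$ we have $\|f\|_{L^1}\le C\eta+\eta^{-1}\int d\,|f|$, and also $\|f\|_{L^1}\le2|\Ba|$.
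Optimizing in $\eta$ gives $\|f\|_{L^1}^2\le C\int d\,|f|$, and hence
\begin{equation}\label{E:compare}
C^{-1}\As(E)^2\le\De(E)\le C\,\As(E) .
\end{equation}

\subsection{The comparison identity}
We put $q(V,V')=\langle V,V'\rangle-\lambda H(V,V')$ and $q(V)=q(V,V)$.

\begin{lemma}\label{L:identity}
Let $E$ have finite measure and let $f=\one_E-\one_\Ba$. For $V\in\V(E)$ and $e\in\R^3$ we put
$$
w=V-\one_EA_e,\qquad b=w+fA_e=V-\one_\Ba u_e .
$$
Then $\Div b=0$, and the following equalities hold.\newline
(1) $\ q(V,V')=\langle w,V'\rangle-\lambda H(b,V')\ $ for all $V'\in\V(E)$.\newline
(2) $\ \displaystyle q(V)=\|w\|^2-\int f\,|A_e|^2\,dx-\lambda H(b)$.
\end{lemma}

\begin{proof}
The field $b$ is divergence free because $V$ and $\one_\Ba u_e$ are.
By (\ref{E:Coulomb}) and (\ref{E:curlA}) the field $\lambda\K(\one_\Ba u_e)-A_e$ is curl free.
It is bounded and $O(r^{-1})$, so it lies in $L^4$.
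By the Helmholtz decomposition it annihilates every divergence free field in $L^{4/3}$. Therefore
\begin{equation}\label{E:potential}
\lambda H(\one_\Ba u_e,V')=\int A_e\cdot V'\,dx\qquad\text{for all}\quad V'\in\V(E\cup\Ba) .
\end{equation}
Since $V=\one_\Ba u_e+b$, this proves (1).
We next take $V'=V$ in (1) and apply (\ref{E:potential}) to $b$, which gives
$$
q(V)=\|w\|^2+\int w\cdot A_e\,dx-\int A_e\cdot b\,dx-\lambda H(b) .
$$
This is (2), because $b-w=fA_e$.
\end{proof}

\section{The second variation at the ball}

In this section we consider sets $E_n$ of finite measure and positive numbers $t_n\to0$ such that
\begin{equation}\label{E:thin}
\int d\,|f_n|\,dx\le C\,t_n^2,\qquad\text{where}\quad f_n=\one_{E_n}-\one_\Ba .
\end{equation}
Our aim is to pass to the limit in Lemma \ref{L:identity} after dividing by $t_n^2$.
The inequality (\ref{E:HLS}) is too weak for this purpose, as it bounds $H(f_nA_e)$ only by $Ct_n^{4/3}$.

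\subsection{Limits of thin symmetric differences}
We denote by $m_n$ the measure $t_n^{-1}f_n\,dx$.

\begin{lemma}\label{L:thin}
We have $\|f_n\|_{L^1}\le Ct_n$. After passing to a subsequence there is $h\in L^2(S)$ such that, with $m=h\sigma$, the following hold.\newline
(1) $\int\varphi\,dm_n\to\int\varphi\,dm$ for every bounded continuous function $\varphi$ on $\R^3$.\newline
(2) $\liminf\, t_n^{-2}\int f_n(2-\rho)\,dx\ge2\|h\|^2$.\newline
(3) Let $G(x,y)$ be continuous for $x\ne y$, with $|G(x,y)|\le C|x-y|^{-1}$.
Then the integrals of $G$ against $m_n\otimes m_n$, $m_n\otimes m$ and $m\otimes m_n$ converge to its integral against $m\otimes m$, and all of them are absolutely convergent.
\end{lemma}

\begin{proof}
We write $f_n=f_n'+f_n''$, where $f_n'$ is the restriction of $f_n$ to the layer $|r-1|\le\sqrt{t_n}$.
By (\ref{E:thin}) we have $\|f_n''\|_{L^1}\le Ct_n^{3/2}$.
Let $t_nh_n^{\pm}(\omega)$ be the length of the set $\{r:f_n'(r\omega)=\pm1\}$.
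Each of these two sets lies on one side of $r=1$, and so
\begin{equation}\label{E:bathtub}
\frac{t_n^2}{2}\left\{h_n^+(\omega)^2+h_n^-(\omega)^2\right\}\le\int|f_n'(r\omega)|\,|r-1|\,dr .
\end{equation}
Thus $h_n^\pm$ are bounded in $L^2(S)$, which gives the bound for $\|f_n\|_{L^1}$.
We pass to a subsequence along which $h_n=h_n^+-h_n^-$ converges weakly to some $h$.
Then (1) follows from the uniform continuity of $r^2\varphi$ near $S$.

By (\ref{E:sign}) and $\rho'(1)=-4$ we have $r^2f_n(2-\rho)\ge(4-o(1))\,|f_n'|\,|r-1|$.
Hence (\ref{E:bathtub}) gives $\int f_n(2-\rho)\,dx\ge(2-o(1))\,t_n^2\|h_n\|^2$, which proves (2).

For (3) we note that $|r\omega-s\omega'|\ge\frac12|\omega-\omega'|$ when $r,s\ge\frac12$.
We also note that, by Schur's test, the kernel $|\omega-\omega'|^{-1}$ restricted to $|\omega-\omega'|\le2\eta$ has norm at most $C\eta$ on $L^2(S)$.
Consequently $t_n^{-1}|f_n'|$ and $|h|\sigma$ have bounded Coulomb energies, and the region $|x-y|\le\eta$ contributes at most $C\eta$ to their self-energies and to their mutual energy.
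The Coulomb energy of $t_n^{-1}|f_n''|$ is at most
$$
Ct_n^{-2}\|f_n''\|_{L^{6/5}}^2=Ct_n^{-2}\|f_n''\|_{L^1}^{5/3}\le Ct_n^{1/2}.
$$
By the Cauchy--Schwarz inequality for the Coulomb energy we may therefore replace $f_n$ with $f_n'$.
We then multiply $G$ by a continuous cutoff which vanishes near the diagonal and is equal to one for $|x-y|\ge\eta$.
This changes each integral by at most $C\eta$, uniformly in $n$.
For the resulting continuous kernel the convergence follows from the weak convergence of $t_n^{-1}f_n'\,dx$ to $m$ on a compact set.
Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{The limit of the helicity}
Since $A_e$ is bounded and Lipschitz continuous, we have $|A_e(x)\times A_e(y)|\le C|x-y|$. Hence the kernel
\begin{equation}\label{E:kernel}
G_e(x,y)=\frac{\big(A_e(x)\times A_e(y)\big)\cdot(x-y)}{4\pi|x-y|^3}
\end{equation}
is bounded by $C|x-y|^{-1}$.
For $w\in L^2(\Ba;\R^3)$, extended by zero, and $h\in L^2(S)$ we define
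\begin{equation}\label{E:Hlimit}
H(w+hU_e\sigma)=H(w)+2\,\langle w,\K(hU_e\sigma)\rangle+\iint_{S\times S}G_e(x,y)\,h(x)h(y)\,d\sigma\,d\sigma .
\end{equation}
By (\ref{E:Coulomb}) and Schur's test this is a bounded quadratic form in $(w,h)$.

\begin{lemma}\label{L:limit}
In the situation of Lemma \ref{L:thin}, let $w_n$ vanish outside $E_n$ and let $t_n^{-1}w_n$ converge weakly to $w$ in $L^2$. We put $b_n=w_n+f_nA_e$. Then :\newline
(1) $t_n^{-2}H(b_n)\to H(w+hU_e\sigma)$.\newline
(2) If $V_n'$ vanishes outside $E_n$ and converges weakly to $V'$, then $t_n^{-1}H(b_n,V_n')\to\langle\K(w+hU_e\sigma),V'\rangle$.
\end{lemma}

\begin{proof}
We apply (\ref{E:Coulomb}) to the measure $A_e(m_n-m)$ and use Lemma \ref{L:thin} (3) for the kernel $A_e(x)\cdot A_e(y)/|x-y|$.
This shows that $t_n^{-1}\K(f_nA_e)$ converges to $\K(hU_e\sigma)$ strongly in $L^2$.
The terms which are linear in $f_nA_e$ therefore converge.
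The terms without $f_nA_e$ converge by Lemma \ref{L:weak}.
The remaining term $t_n^{-2}H(f_nA_e)$ is the integral of $G_e$ against $m_n\otimes m_n$, to which Lemma \ref{L:thin} (3) applies.
\end{proof}

For $h\in L^2(S)$ and a family $w=(w_e)$ in $L^2(\Ba;\R^3)$ which depends linearly on $e$, we define
\begin{equation}\label{E:Q}
Q(w,h)=2\|h\|^2+\sum_{i=1}^3\left\{\|w_i\|^2-\lambda H(w_i+hU_i\sigma)\right\} .
\end{equation}

\subsection{The value of $Q$ on spherical harmonics}
Let $h\in\Ha_L$ with $L\ge3$, and let $\widetilde h$ be the homogeneous harmonic polynomial which extends $h$.
On $S$ we have the standard decomposition
$$
(e\cdot\omega)\,h=h_e^-+h_e^+,\qquad h_e^-=\frac{e\cdot\nabla\widetilde h}{2L+1}\in\Ha_{L-1},\qquad h_e^+\in\Ha_{L+1} .
$$
Since $\int_S|\nabla\widetilde h|^2=L(2L+1)\|h\|^2$, it follows that
\begin{equation}\label{E:norms}
\sum_i\|h_i^-\|^2=\frac{L}{2L+1}\|h\|^2,\qquad \sum_i\|h_i^+\|^2=\frac{L+1}{2L+1}\|h\|^2 .
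\end{equation}
Moreover $\Div_SU_e=-2\,e\cdot\omega$ and $\nabla_Sh=\nabla\widetilde h-Lh\omega$, so that
\begin{equation}\label{E:div}
\Div_S(hU_e)=(L-1)\,h_e^--(L+2)\,h_e^+ .
\end{equation}
For $g\in\Ha_p$ with $p\ge2$, Lemma \ref{L:Bessel} and (\ref{E:CK}) show that a multiple of $Z[r\,j_p(\lambda r),g]$ has the boundary value
\begin{equation}\label{E:trace}
g\,\omega+\frac{1}{p(p+1)}\left\{D_p\nabla_Sg+\lambda\,\nabla_Sg\times\omega\right\} .
\end{equation}
We apply this to the two terms of (\ref{E:div}) and denote the sum of the two fields by $v_e$.
Then $v_e$ is smooth on $\R^3$, depends linearly on $e$, and satisfies
\begin{equation}\label{E:v}
\curl v_e=\lambda v_e,\qquad v_e\cdot\omega=\Div_S(hU_e)\quad\text{on } S .
\end{equation}
In particular the measure $\one_\Ba v_e+hU_e\sigma$ is divergence free.

\begin{lemma}\label{L:value}
(1) The field $v_e-\lambda\K(\one_\Ba v_e+hU_e\sigma)$ on $\Ba$ is orthogonal to $\V(\Ba)$.\newline
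(2) We have $Q(\one_\Ba v,h)=\kappa_L\|h\|^2$, where
\begin{equation}\label{E:kappa}
\kappa_L=2+\frac{(L-1)D_{L-1}+(L+2)D_{L+1}}{2L+1},\qquad\text{and in particular}\qquad\kappa_3=\frac{5(\lambda^2-10)}{35-\lambda^2} .
\end{equation}
\end{lemma}

\begin{proof}
We put $J=hU_e$ and let $a$ be the restriction of $\K(\one_\Ba v_e+J\sigma)$ to $\Ba$.
Since $J$ is smooth, $a$ extends continuously to $\overline\Ba$.
By (\ref{E:Coulomb}) we have $\curl a=v_e$, and so $\lambda a=v_e+\nabla\phi$ for some $\phi\in C^1(\overline\Ba)$. This proves (1).

By the jump relation for the gradient of a single layer potential, the interior boundary value of $\K(J\sigma)$ differs from its principal value by a multiple of $\omega\times J$, which is orthogonal to $J$.
By Fubini's theorem, $\int_\Ba v_e\cdot\K(J\sigma)=\int_SJ\cdot\K(\one_\Ba v_e)$.
Hence (\ref{E:Hlimit}) takes the form
$$
H(\one_\Ba v_e+J\sigma)=\int_\Ba v_e\cdot a\,dx+\int_SJ\cdot a\,d\sigma .
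$$
We substitute $\lambda a=v_e+\nabla\phi$.
The gradient contributes $\int_S\phi\,(v_e\cdot\omega-\Div_SJ)$, which vanishes by (\ref{E:v}). Therefore
\begin{equation}\label{E:boundary}
\|\one_\Ba v_e\|^2-\lambda H(\one_\Ba v_e+J\sigma)=-\int_SJ\cdot v_e\,d\sigma .
\end{equation}
For $g\in\Ha_{L\pm1}$ the function $hU_e\cdot(\nabla_Sg\times\omega)$ is odd under $\omega\mapsto-\omega$, so the last term of (\ref{E:trace}) does not contribute to (\ref{E:boundary}).
Integrating by parts on $S$ and using (\ref{E:div}), we find
$$
-\int_SJ\cdot v_e\,d\sigma=\frac{L-1}{L}\,D_{L-1}\|h_e^-\|^2+\frac{L+2}{L+1}\,D_{L+1}\|h_e^+\|^2 .
$$
We sum over the standard basis and use (\ref{E:norms}) to obtain the formula for $\kappa_L$.
Finally, (\ref{E:D}) gives $\kappa_3=\frac57(2+D_4)$, which is the stated value.
\end{proof}

\noindent
{\it Remark} : For $L=1$ the term of degree $L-1$ in (\ref{E:div}) is absent, and the same computation gives $\kappa_1=2+D_2=0$.
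This agrees with the invariance of the eigenvalues under translations.

\section{The local minimality of the ball for the third eigenvalue}

In this section we take $\lambda=\lambda_*$ and denote by $\mathcal U=\{\one_\Ba u_e:e\in\R^3\}$ the corresponding eigenspace.
By (\ref{E:first}),
\begin{equation}\label{E:ground}
q(V)\ge0\quad\text{for all } V\in\V(\Ba),\qquad\text{with equality only for } V\in\mathcal U .
\end{equation}

\subsection{The positivity of the form $Q$}
Let $\mathcal X$ be the Hilbert space of all pairs $(w,h)$ as in (\ref{E:Q}) such that
\begin{equation}\label{E:X}
\Div(w_e+hU_e\sigma)=0\ \text{ in }\R^3,\qquad w_e\perp\mathcal U,\qquad h\perp\Ha_0\oplus\Ha_1\oplus\Ha_2 ,
\end{equation}
with the squared norm $\|h\|^2+\sum\|w_i\|^2$.

\begin{lemma}\label{L:positive}
$Q(w,h)>0$ for every non-zero $(w,h)\in\mathcal X$.
\end{lemma}

\begin{proof}
A rotation $R\in SO(3)$ acts on $\mathcal X$ by sending $h$ to $h\circ R^{-1}$ and $w_e$ to $R\,w_{R^{-1}e}\circ R^{-1}$.
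This action is orthogonal and preserves the bounded form $Q$.
The isotypic components of $\mathcal X$ are therefore mutually orthogonal with respect to $Q$, and it is enough to treat an element of one of them.
For such an element either $h=0$, or $h$ is a non-zero element of $\Ha_L$ for some $L\ge3$.

If $h=0$, then each $w_i$ lies in $\V(\Ba)$ and is orthogonal to $\mathcal U$. Hence $Q(w,0)=\sum q(w_i)>0$ by (\ref{E:ground}).

In the other case we put $z_e=w_e-\one_\Ba v_e$, which lies in $\V(\Ba)$ by (\ref{E:v}) and (\ref{E:X}).
When we expand $Q$, the mixed terms vanish by Lemma \ref{L:value} (1). Thus
$$
Q(w,h)=\kappa_L\|h\|^2+\sum_iq(z_i)\ge\kappa_L\|h\|^2 .
$$
By (\ref{E:kappa}) and (\ref{E:first}) we have $\kappa_3>0$, and Lemma \ref{L:Bessel} gives $\kappa_L>2$ for $L\ge4$.
\end{proof}

\subsection{The local Faber--Krahn inequality}
We can now prove our main result.

\begin{theorem}\label{T:main}
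There are constants $\epsilon,c,c'>0$ such that every measurable set $E\subset\R^3$ with $|E|=|\Ba|$ and $\As(E)<\epsilon$ satisfies
$$
\lambda_3(E)-\lambda_3(\Ba)\ \ge\ c'\,\De(E)\ \ge\ c\,\As(E)^2 .
$$
\end{theorem}

\begin{proof}
The second inequality comes from (\ref{E:compare}). Suppose that the first one fails.
Then there are sets $E_n$ with $|E_n|=|\Ba|$ such that the numbers $\delta_n=\De(E_n)$ tend to zero and $\lambda_3(E_n)<\lambda+\delta_n/n$.
We have $\delta_n>0$, since otherwise $E_n$ is a unit ball up to a null set.
We translate $E_n$ so that the maximum in (\ref{E:deficit}) is attained at $y=0$.
With $f_n=\one_{E_n}-\one_\Ba$ we then have
\begin{equation}\label{E:centered}
\int f_n\,dx=0,\qquad\int f_n\nabla\rho\,dx=0,\qquad\delta_n=-\int f_n\,\rho\,dx=\int f_n(2-\rho)\,dx .
\end{equation}
By (\ref{E:sign}) we have $\int d\,|f_n|\le C\delta_n$, and so $\|f_n\|_{L^1}\to0$.
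Definition \ref{D:eig} provides three-dimensional spaces $W_n\subset\V(E_n)$ such that
\begin{equation}\label{E:Wn}
q(V)\le\frac{\delta_n}{n\lambda}\,\|V\|^2\qquad\text{for all}\quad V\in W_n .
\end{equation}

We first choose a parametrization of $W_n$.
Let $V$ be the weak limit of a subsequence of unit vectors $V_n\in W_n$.
By Lemma \ref{L:weak} it lies in $\V(\Ba)$, and (\ref{E:Wn}) and (\ref{E:ground}) give
$$
1\le\lambda H(V)\le\|V\|^2\le1 .
$$
Hence the convergence is strong and $V\in\mathcal U$.
If $\Pi$ denotes the orthogonal projection onto $\mathcal U$, it follows that $\|V-\Pi V\|\le o(1)\|V\|$ uniformly for $V\in W_n$.
For large $n$ we may therefore define $V_{n,e}\in W_n$, linearly in $e$, by the condition $\Pi V_{n,e}=\Pi(\one_{E_n}A_e)$.
Both $\one_{E_n}A_e$ and $V_{n,e}$ converge to $\one_\Ba u_e$ in $L^2$. We put
$$
w_{n,e}=V_{n,e}-\one_{E_n}A_e,\qquad b_{n,e}=w_{n,e}+f_nA_e,\qquad t_n^2=\delta_n+\sum_i\|w_{n,i}\|^2 .
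$$
Then $w_{n,e}\perp\mathcal U$, the numbers $t_n$ are positive and tend to zero, and (\ref{E:thin}) holds.
We pass to a subsequence for which Lemma \ref{L:thin} holds with a function $h$ and $t_n^{-1}w_{n,e}$ converges weakly to some $w_e$ for each $e$.

We next show that $(w,h)\in\mathcal X$.
The fields $w_e$ vanish outside $\Ba$ by Lemma \ref{L:weak}.
The first two conditions in (\ref{E:X}) are the limits of $\Div b_{n,e}=0$ and $w_{n,e}\perp\mathcal U$.
Since $\nabla\rho=-4\omega$ on $S$, (\ref{E:centered}) and Lemma \ref{L:thin} (1) give $h\perp\Ha_0\oplus\Ha_1$.
By Lemma \ref{L:identity} (2) and (\ref{E:Wn}) we have, for each $e$,
\begin{equation}\label{E:key}
\|w_{n,e}\|^2-\int f_n|A_e|^2\,dx-\lambda H(b_{n,e})\le o(t_n^2) .
\end{equation}
The first and the third terms are $O(t_n^2)$, the latter by Lemma \ref{L:limit}.
Dividing by $t_n$, we obtain $\int_Sh\,|U_e|^2\ge0$.
This quadratic form in $e$ has trace $2\int_Sh=0$, and so it vanishes identically.
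As $|U_e|^2=|e|^2-(e\cdot\omega)^2$, we conclude that $h\perp\Ha_2$.

Finally we sum (\ref{E:key}) over the standard basis.
By (\ref{E:centered}) the first two terms add up to $t_n^2$.
We divide by $t_n^2$ and apply Lemma \ref{L:limit} (1) to get
\begin{equation}\label{E:contradiction}
\lambda\sum_iH(w_i+hU_i\sigma)\ge1 .
\end{equation}
On the other hand, Lemma \ref{L:thin} (2) and the weak lower semicontinuity of the norm give $2\|h\|^2+\sum\|w_i\|^2\le1$.
Hence $Q(w,h)\le0$, and Lemma \ref{L:positive} shows that $(w,h)=0$.
This contradicts (\ref{E:contradiction}).
\end{proof}

Since the ball is simply connected, (\ref{E:ff}) gives the following consequence.

\begin{corollary}\label{C:ff}
Every smooth bounded domain $\Omega$ with $|\Omega|=|\Ba|$ and $\As(\Omega)<\epsilon$ satisfies
$\lambda_3^0(\Omega)\ge\lambda_3^0(\Ba)+c\,\As(\Omega)^2$.
\end{corollary}

\section{The remaining eigenvalues}

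In this section we construct, for each $k\ne3$, smooth simply connected domains of volume $|\Ba|$ which converge to $\Ba$ in measure and have a smaller $k$-th eigenvalue.

\subsection{The eigenvalues of degree at least two}
The eigenfields of degree $\ell\ge2$ vanish at the origin, so that a small central cavity has little effect on them.

\begin{lemma}\label{L:shell}
If $j_1(\lambda_k(\Ba))\ne0$, then $|\Ba_a|^{1/3}\lambda_k(\Ba_a)<|\Ba|^{1/3}\lambda_k(\Ba)$ for all small $a>0$.
\end{lemma}

\begin{proof}
A Dirichlet eigenfunction of (\ref{E:ODE}) on $(0,1)$ satisfies $F=O(r^{\ell+1})$ and $F'=O(r^\ell)$.
We multiply the first $m$ eigenfunctions by a cutoff which vanishes for $r\le a$, is equal to one for $r\ge2a$, and has derivative $O(a^{-1})$.
On their span this changes the numerator and the denominator of the Rayleigh quotient by $O(a^{2\ell+1})$. Hence
$$
\nu_{\ell,m}(a)\le\nu_{\ell,m}(0)+C_{\ell,m}\,a^{2\ell+1} .
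$$
For small $a$, the finitely many numbers $\nu_{\ell,m}(0)$ below $\lambda_k(\Ba)$ stay below it.
Those which are equal to $\lambda_k(\Ba)$ have $\ell\ge2$ by assumption.
Theorem \ref{T:spectrum} therefore gives $\lambda_k(\Ba_a)\le\lambda_k(\Ba)+Ca^5$.
The claim follows since $|\Ba_a|=(1-a^3)|\Ba|$.
\end{proof}

\subsection{The eigenvalues of degree one}
Let $\lambda$ be a positive zero of $j_1$, and let $N\ge0$ be the number of positive eigenvalues of $\Ba$ below $\lambda$.
By Lemma \ref{L:Bessel}, $\lambda_k(\Ba)=\lambda$ exactly for $k=N+1,N+2,N+3$.
We denote by $\mathcal L\subset\V(\Ba)$ the span of the first $N$ eigenfields, on which $q$ is negative definite.

For a spherical harmonic $h$ of positive degree and small $t>0$ we put
$$
\Omega_t=\{r\omega:r^3<1+3t\,h(\omega)\},\qquad\Phi_t(x)=\big(1+3t\,\widetilde h(x)\big)^{1/3}x,\qquad X(x)=\widetilde h(x)\,x .
$$
Then $|\Omega_t|=|\Ba|$, and $\Phi_t$ is a diffeomorphism near $\overline\Ba$ which maps $\Ba$ onto $\Omega_t$.
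The boundary of $\Omega_t$ is given by $r=1+th+O(t^2)$.
Hence $f_t=\one_{\Omega_t}-\one_\Ba$ satisfies (\ref{E:thin}), the limit in Lemma \ref{L:thin} is $h$ along every sequence $t\to0$, and
\begin{equation}\label{E:smooth}
\int f_t\,(2-\rho)\,dx=2t^2\|h\|^2+o(t^2) .
\end{equation}

The Piola transform, defined by $(\Phi_{t*}V)\circ\Phi_t=(\det D\Phi_t)^{-1}D\Phi_t\,V$, maps $\V(\Ba)$ to $\V(\Omega_t)$.
If $V$ is smooth and divergence free near $\overline\Ba$, then
\begin{equation}\label{E:Piola}
\Phi_{t*}V=V+t\curl(X\times V)+O(t^2)\qquad\text{uniformly on }\Omega_t .
\end{equation}
In particular there is $c_0>0$ such that, for all small $t$,
\begin{equation}\label{E:low}
q(\Phi_{t*}V')\le-c_0\|V'\|^2\qquad\text{for all}\quad V'\in\mathcal L .
\end{equation}
We also note that if $q$ is negative definite on a $k$-dimensional subspace of $\V(\Omega_t)$, then $\lambda_k(\Omega_t)<\lambda$.

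\begin{lemma}\label{L:split}
Let $h=3\omega_3^2-1$. Then $\lambda_{N+1}(\Omega_t)\le\lambda_{N+2}(\Omega_t)<\lambda$ for all small $t>0$.
\end{lemma}

\begin{proof}
For $e$ in the plane $x_3=0$ we put $V_{t,e}=\Phi_{t*}(\one_\Ba u_e)$.
Since $u_e-A_e=O(t)$ on $\Omega_t$, (\ref{E:Piola}) gives $\|V_{t,e}-\one_{\Omega_t}A_e\|\le Ct|e|$.
Lemma \ref{L:identity} and Lemma \ref{L:limit} then show that, for $V'\in\mathcal L$,
$$
q(V_{t,e})=-t\int_Sh\,|U_e|^2\,d\sigma+o(t)|e|^2,\qquad|q(V_{t,e},\Phi_{t*}V')|\le Ct\,|e|\,\|V'\| .
$$
Here $\int_Sh\,|U_e|^2=-|e|^2\int_Sh\,\omega_1^2=\frac{8\pi}{15}|e|^2$.
Together with (\ref{E:low}) this shows that $q(V_{t,e}+\Phi_{t*}V')$ is negative definite in $(e,V')$ for small $t>0$.
These fields therefore span a space of dimension $N+2$ on which $q$ is negative definite.
\end{proof}

\begin{lemma}\label{L:top}
Let $h=\omega_1\omega_2\omega_3$. Then the following hold for all small $t>0$.\newline
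(1) If $\lambda\ne\lambda_*$, then $\lambda_{N+3}(\Omega_t)<\lambda$.\newline
(2) $\lambda_3(\Omega_t)\le\lambda_3(\Ba)+C\As(\Omega_t)^2$. Hence the exponent in (\ref{E:main}) is optimal.
\end{lemma}

\begin{proof}
Let $v_e$ be the field (\ref{E:v}) associated with $h\in\Ha_3$. On $S$ we have
$$
\curl(X\times u_e)\cdot\omega=\Div_S\big((X\times u_e)\times\omega\big)=\Div_S(hU_e)=v_e\cdot\omega .
$$
Thus $z_e=v_e-\curl(X\times u_e)$ is divergence free and tangent to $S$, and we may define
$$
V_{t,e}=\Phi_{t*}\big(\one_\Ba(u_e+tz_e)\big)\in\V(\Omega_t) .
$$
By (\ref{E:Piola}) we have $V_{t,e}=u_e+tv_e+O(t^2)$ on $\Omega_t$.
The field $u_e-A_e$ vanishes on $\Ba$ and is $O(t)$ on $\Omega_t\setminus\Ba$, which has measure $O(t)$.
Hence $t^{-1}(V_{t,e}-\one_{\Omega_t}A_e)$ converges to $\one_\Ba v_e$ strongly in $L^2$.
Lemma \ref{L:identity}, Lemma \ref{L:limit}, Lemma \ref{L:value} and (\ref{E:smooth}) now give, for $V'\in\mathcal L$,
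$$
\sum_iq(V_{t,i})=t^2\kappa_3\|h\|^2+o(t^2),\qquad|q(V_{t,e},\Phi_{t*}V')|\le o(t)\,|e|\,\|V'\| .
$$
The construction is equivariant under the rotations which preserve $h$.
These rotations form the tetrahedral group, which acts irreducibly on $\R^3$.
The form $e\mapsto q(V_{t,e})$ is therefore a multiple of $|e|^2$, and so
\begin{equation}\label{E:second}
q(V_{t,e})=\Big(\frac{\kappa_3}{3}\|h\|^2+o(1)\Big)\,t^2|e|^2 .
\end{equation}

If $\lambda\ne\lambda_*$, then $\lambda^2>4\pi^2>35$, and $\kappa_3<0$ by (\ref{E:kappa}).
By (\ref{E:low}), (\ref{E:second}) and the estimate for the mixed term, $q(V_{t,e}+\Phi_{t*}V')$ is negative definite on $\R^3\oplus\mathcal L$. This proves (1).

If $\lambda=\lambda_*$, then (\ref{E:second}) gives $q(V_{t,e})\le Ct^2\|V_{t,e}\|^2$, and hence $\lambda_3(\Omega_t)\le\lambda_*+Ct^2$.
It remains to see that $t\le C\As(\Omega_t)$.
Otherwise $|\Omega_t\triangle(\Ba+y_t)|=o(t)$ along a sequence $t\to0$, for some points $y_t$.
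Then $y_t=O(t)$, and a limit point $y$ of $y_t/t$ satisfies $h=y\cdot\omega$ on $S$, which is impossible.
\end{proof}

\subsection{The classification}
If $k\ne3$, then one of Lemma \ref{L:shell}, Lemma \ref{L:split} and Lemma \ref{L:top} (1) applies to $\lambda_k$.
In the first case we dilate the shells so that their volume is $|\Ba|$.
All these competitors are smooth and simply connected, so their flux-free and Amp\`erian eigenvalues agree by (\ref{E:ff}).
Combining this with Theorem \ref{T:main} and Corollary \ref{C:ff}, we arrive at the following theorem.

\begin{theorem}\label{T:class}
The ball is a local minimizer of $\lambda_k$ if and only if $k=3$.
The same statement holds for the flux-free eigenvalues $\lambda_k^0$ in the class of smooth bounded domains.
\end{theorem}

\noindent
{\it Remark} : The competitors in Lemma \ref{L:shell} are close to the ball in measure, but they are not smooth deformations of it.
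For the eigenvalues of degree at least two we make no claim about minimality under smooth deformations alone.

\end{document}
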